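# Divergence of adiabatic gauge potentials without the eigenstate thermalization hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adiabatic gauge potential of a many-body system is expected to be exponentially large. This expectation rests on the eigenstate thermalization hypothesis and on numerics. We prove lower bounds for chains of $L$ spins that use neither. The squared norm is at least of order $2^{L/2}$ for the bond joining two mirror-image mixed-field Ising chains with generic couplings. It is at least of order $e^{L/6}$ for a longitudinal field on an open XY chain of odd length and generic anisotropy. For the transverse-field Ising ring tilted towards its Ising axis, we solve the variational problem at fixed norm. The least action among potentials of squared norm $K$ is asymptotically $(L\chi)^2/4K$, with an explicit constant $\chi$. This holds up to $K=\exp(L^a)$ for every $a<1/4$, and up to $K=e^{cL}$ after a weak random change of the dispersion.

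---

The adiabatic gauge potential $\mathcal A_\lambda$ generates the motion of the eigenstates of a Hamiltonian $\mathcal H(\lambda)$. Kolodrubetz, Sels, Mehta and Polkovnikov [1] argued that small denominators make it exponentially large in a generic many-body system. This is their reason for replacing it by variational approximations [1,2]. Their argument takes the size of the matrix elements from the eigenstate thermalization hypothesis (ETH).

Pandey et al. [3] turned the norm of $\mathcal A_\lambda$ into a probe of chaos. They also found exponential growth numerically at integrable points, where ETH does not apply, when the perturbation breaks integrability. One of their examples is the transverse-field Ising chain in a longitudinal field. Pozsgay et al. [4] showed that the growth in free-fermion chains is only polynomial if the perturbation is local in the fermions. Their bound excludes spin operators with Jordan–Wigner strings, whose matrix elements are dense [5]. The analytic results on exponential growth known to us concern random matrices [6] or a tunnelling doublet at a first-order transition [7]. We know of no earlier proof of superpolynomial growth that does not rely on such a doublet or on a random-matrix assumption.

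Here we give three such proofs, for the Ising and XY models used in Ref. [1]. Each also limits the performance of every variational ansatz. In all three cases the perturbation breaks a conservation law. We do not prove the ETH estimate at a generic point of a connected chaotic chain, and our exponents are smaller than the ETH value.

Section I illustrates the difficulty. Section II relates the norm and the action to an autocorrelation function. Section III derives the two exponential bounds, and Sec. IV solves the variational problem for the Ising ring. Two technical steps are given in the appendices.

## I. Invitation: small denominators in one system and in two

A dense spectrum does not by itself make the gauge potential large. Couple a spin to an arbitrary Hermitian many-body operator $B$:
$$\mathcal H=B\sigma^x+\lambda\sigma^z,\qquad \mathcal A_\lambda=-\frac{B}{2(B^2+\lambda^2)}\,\sigma^y .$$
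The norm of $\mathcal A_\lambda$ is at most $1/4|\lambda|$, however closely the levels of $B$ are spaced. The perturbation has no matrix elements at small nonzero frequencies. A proof of divergence must exclude such a hole in the spectral weight.

Now take two identical systems, each with $N$ distinct transition frequencies of equal weight in a band of unit width. A coupling between them can excite one and de-excite the other, so its frequencies include all differences. At least half of the neighboring differences are $O(1/N)$, and each has weight $1/N^2$. The sum of weight over frequency squared is therefore at least of order $N$. In the time domain, the autocorrelation of the coupling is a square and cannot be negative. We next turn this observation into a general inequality.

## II. Gauge potentials from the autocorrelation function

***Key concept:*** *The norm and the least action are fixed by the autocorrelation of $\partial_\lambda\mathcal H$. If this function is non-negative and has a small time average, the gauge potential is large.*

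### A. Least action at fixed norm

We set $\hbar=1$, $V=\partial_\lambda\mathcal H$ and $\|\mathcal X\|^2=\mathrm{Tr}(\mathcal X^\dagger\mathcal X)/\mathcal D$, where $\mathcal D$ is the Hilbert space dimension. With $\omega_{mn}=E_m-E_n$, the spectral measure and the autocorrelation of $V$ are
$$\mu=\frac1{\mathcal D}\sum_{m,n}|V_{mn}|^2\,\delta_{\omega_{mn}},\qquad C(t)=\frac{\mathrm{Tr}[V(t)V]}{\mathcal D}=\int\cos\omega t\,d\mu .$$
The squared norm of the gauge potential is the eigenstate metric averaged at infinite temperature:
$$\|\mathcal A_\lambda\|^2=\int_{\omega\ne0}\frac{d\mu}{\omega^2}.\tag{1}$$
We set its matrix elements between degenerate states to zero, which can only lower the norm.

The action of a trial potential is $S(\mathcal X)=\|V+i[\mathcal X,\mathcal H]\|^2$ [1,2]. Its absolute minimum is $S_{\min}=\mu(\{0\})$. The best that any ansatz of limited strength can achieve is
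$$\Delta S_K=\min_{\|\mathcal X\|^2\le K}S(\mathcal X)-S_{\min}.$$

Minimizing separately for each matrix element gives, for $\eta>0$,
$$\min_{\mathcal X}\big[S(\mathcal X)-S_{\min}+\eta^2\|\mathcal X\|^2\big]=\int_{\omega\ne0}\frac{\eta^2\,d\mu}{\omega^2+\eta^2}.\tag{2}$$
The minimizer is the regularized potential of Ref. [3], $\mathcal A^{(\eta)}_{mn}=-i\omega_{mn}V_{mn}/(\omega_{mn}^2+\eta^2)$. It therefore has the least action among all potentials of no larger norm. Clearly $\|\mathcal A^{(\eta)}\|\le\|\mathcal A_\lambda\|$. Elementary Laplace integrals give
$$\|\mathcal A^{(\eta)}\|^2=\frac1{2\eta}\int_0^\infty(1-\eta t)e^{-\eta t}C(t)\,dt,\qquad S(\mathcal A^{(\eta)})=\frac\eta2\int_0^\infty(1+\eta t)e^{-\eta t}C(t)\,dt.\tag{3}$$

### B. Non-negative autocorrelations

Let $\mu'\le\mu$ be a symmetric positive measure whose Fourier transform $C'(t)$ is non-negative for all $t$. Write its mass as $w$, its second moment as $w\Omega^2$, and its atom at zero as $m_0$. This atom is the time average of $C'(t)$. We claim that
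$$\Delta S_K\ge\frac{w^2}{16\,\Omega^2K}-m_0\quad\text{for }K\ge\frac{w}{4\Omega^2},\tag{4}$$
$$\|\mathcal A_\lambda\|^2\ge\frac{w^2}{16\,\Omega^2m_0}\quad\text{if }m_0<\frac w4 .\tag{5}$$

To see this, consider
$$I(\eta)=\int\frac{\eta\,d\mu'}{\omega^2+\eta^2}=\int_0^\infty e^{-\eta t}C'(t)\,dt .$$
It is nonincreasing in $\eta$ because $C'\ge0$. Jensen's inequality gives $I(\Omega)\ge w/2\Omega$. For $\eta\le\Omega$, Eq. (2) then implies
$$\Delta S_K+\eta^2K\ge\eta I(\eta)-m_0\ge\frac{\eta w}{2\Omega}-m_0 .$$
The choice $\eta=w/4\Omega K$ yields Eq. (4).

For Eq. (5), take $K=\max(\|\mathcal A_\lambda\|^2,\,w/4\Omega^2)$, so that $\Delta S_K=0$. Equation (4) gives $K\ge w^2/16\Omega^2m_0>w/4\Omega^2$. Hence $K=\|\mathcal A_\lambda\|^2$, and the claim follows.

## III. Exponentially large gauge potentials in many-body systems

***Key concept:*** *A mirror symmetry can make an autocorrelation a perfect square. Its time average depends only on exact coincidences between frequencies, so no estimate of level spacings is needed.*

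### A. Mixed-field Ising model cut at its center

Consider two copies of the chain
$$\mathcal H_1=-\sum_{j=1}^{\ell}(g_j\sigma^x_j+h_j\sigma^z_j)-\sum_{j=1}^{\ell-1}J_j\sigma^z_j\sigma^z_{j+1},$$
joined end to end into a chain of length $L=2\ell$:
$$\mathcal H(\lambda)=\mathcal H_1\otimes1+1\otimes\mathcal H_1-\lambda\,\sigma^z_\ell\otimes\sigma^z_\ell .$$
Put $g=g_\ell$ and $\Lambda^2=g_\ell^2+h_\ell^2+J_{\ell-1}^2$. We say that $\mathcal H_1$ has non-degenerate gaps if its spectrum is simple and each nonzero energy difference occurs once. Appendix B shows that this holds for almost all couplings.

**Result 1.** *If $\mathcal H_1$ has non-degenerate gaps, $g\neq0$ and $2^\ell>4\Lambda^2/g^2$, then at $\lambda=0$*
$$\|\mathcal A_\lambda\|^2\ge\frac{g^6}{128\,\Lambda^8}\,2^{L/2}.\tag{6}$$

Let $\nu$ be the spectral measure of $\sigma^z_\ell$ under $\mathcal H_1$, with its atom at zero removed, and let $p$ be its mass. We have
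$$[\mathcal H_1,\sigma^z_\ell]=2ig\sigma^y_\ell,\qquad[\mathcal H_1,\sigma^y_\ell]=-2ig\sigma^z_\ell+2i(h_\ell+J_{\ell-1}\sigma^z_{\ell-1})\sigma^x_\ell .$$
The second and fourth moments of $\nu$ are therefore $4g^2$ and $16g^2\Lambda^2$. The Cauchy–Schwarz inequality gives $p\ge g^2/\Lambda^2$.

The measure $\mu$ is the convolution of the full measures of the two halves, so $\mu\ge\mu'=\nu*\nu$. Since $\nu$ is symmetric, the Fourier transform of $\mu'$ is the square of a real function. Here $w=p^2$ and $\Omega^2=8g^2/p$.

With non-degenerate gaps, each atom of $\nu$ comes from a single matrix element of a Pauli operator and is at most $2^{-\ell}$. Thus
$$m_0=\sum_\omega\nu(\{\omega\})^2\le p\,2^{-\ell}<w/4 .$$
Equation (5) gives $\|\mathcal A_\lambda\|^2\ge p^42^\ell/128g^2$, which proves Eq. (6).

Equation (4) also constrains approximate potentials. For every $K$ between $1/32g^2$ and half the right side of Eq. (6),
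$$\Delta S_K\ge\frac{g^8}{256\,\Lambda^{10}K}.$$

### B. Quantum XY model

The square can also be hidden inside a single uniform chain. Let $J_x,J_y>0$, $L=2n+1$, and
$$\mathcal H(\lambda)=-\sum_{j=1}^{L-1}\big(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}\big)-\lambda\sum_{j=1}^L\sigma^x_j .$$

**Result 2.** *Suppose that $J_x/J_y$ is transcendental, or that $J_x=J_y$ and $L+1$ is a power of two. Then, at $\lambda=0$ and for sufficiently large $L$,*
$$\|\mathcal A_\lambda\|^2\ge J_y^{-2}e^{L/6}.\tag{7}$$

We use a standard property of Majorana operators. If a unitary $W$ rotates them by an orthogonal matrix $O$, it acts on their monomials of degree $r$ by the matrix of $r\times r$ minors of $O$. Monomials of different degree therefore stay orthogonal, and the autocorrelation of a monomial is a principal minor. Summing over all monomials gives
$$|\mathrm{Tr}\,W|^2=\det(1+O).\tag{8}$$

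**The square.** Define $a_j=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^x_j$, and define $b_j$ with $\sigma^y_j$ in place of $\sigma^x_j$. As is well known [8], the Hamiltonian splits into two Majorana chains, $(a_1,b_2,a_3,\dots)$ and $(b_1,a_2,b_3,\dots)$. Their couplings are $J_y,J_x,\dots$ and $J_x,J_y,\dots$. For odd $L$ they are mirror images, up to signs that do not affect principal minors.

The operator $\sigma^x_j\propto a_1b_1\cdots a_{j-1}b_{j-1}a_j$ has degree $2j-1$. Hence $\mu$ is the sum of the spectral measures of the individual $\sigma^x_j$. We take $\mu'$ to be that of the central spin, for which $w=1$ and $\Omega^2=8J_y^2$.

The central spin contains the first $n+1$ modes of one chain and the first $n$ modes of the other. Reflection maps the latter to the last $n$ modes of the former chain. Complementary principal minors of a special orthogonal matrix are equal, so
$$C'(t)=c(t)^2,\qquad c(t)=\det(PUP)\in\mathbb R .$$
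Here $P$ projects on the first $n+1$ modes, and the determinant is taken on its range. After a diagonal change of phases, $U=e^{-iTt}$, where $T$ is the real hopping matrix with alternating amplitudes $\{t_1,t_2\}=\{2J_x,2J_y\}$.

**The time average.** Let $Q=(1-P)UP$, and let $\|\cdot\|_F$ be the unnormalized Frobenius norm. Unitarity gives
$$c^2=\det(1-Q^\dagger Q)\le e^{-\|Q\|_F^2},\qquad\|Q\|_F^2=\tfrac12\|[U,P]\|_F^2=\tfrac12\sum_{\alpha,\beta}|P_{\alpha\beta}|^2|u_\alpha-u_\beta|^2,\tag{9}$$
where the last sum is in the eigenbasis of $T$ and $u_\alpha$ are the eigenvalues of $U$.

For $k=1,\dots,n$ put $q_k=\pi k/(n+1)$ and $t_1+t_2e^{-iq_k}=\epsilon_ke^{-i\delta_k}$. Besides a zero mode, $T$ has eigenvalues $\pm\epsilon_k$, with eigenvectors
$$\psi_k^\pm(2l)=\pm\frac{\sin lq_k}{\sqrt{n+1}},\qquad\psi_k^\pm(2l-1)=\frac{\sin(lq_k-\delta_k)}{\sqrt{n+1}} .$$

Consider $P_{k,k+1}$ within either band, and write each product of sines as a difference of cosines. The rapidly oscillating cosines contribute $O(1/n)$. The slow ones give $\frac12\int_0^{1/2}\cos\pi x\,dx+O(1/n)$ on each sublattice. Thus $P_{k,k+1}=1/\pi+O(1/n)$, uniformly when $q_k$ stays away from $0$ and $\pi$.

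In particular, $4P_{k,k+1}^2\ge2/5$ for all but $o(n)$ values of $k$. Keeping these terms from both bands in Eq. (9) gives
$$c(t)^2\le\exp\Big(-\tfrac25{\sum_k}'\big[1-\cos(\epsilon_k-\epsilon_{k+1})t\big]\Big).$$

The $\epsilon_k$ are rationally independent in both cases of Result 2:

- If $J_x/J_y$ is transcendental, so is $u=J_x/J_y+J_y/J_x$. The energies $\epsilon_k\propto\sqrt{u+2\cos q_k}$ are square roots of distinct primes of $\overline{\mathbb Q}[u]$, and so are linearly independent.
- If $J_x=J_y$, then $\epsilon_k\propto\zeta^k-\zeta^{L+1-k}$ with $\zeta=e^{i\pi/(L+1)}$. When $L+1$ is a power of two, $1,\zeta,\dots,\zeta^{L}$ are rationally independent.

By the Kronecker–Weyl theorem, the time average equals an average over independent phases, as in Ref. [9]. Each phase contributes $e^{-2/5}I_0(2/5)\le e^{-0.36}$, where $I_0(x)\le e^{x^2/4}$ is the modified Bessel function. Therefore $m_0\le e^{-0.18L+o(L)}$. Equation (5) reads $\|\mathcal A_\lambda\|^2\ge1/128J_y^2m_0$, which proves Eq. (7).

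## IV. Exact least action for the Ising ring

***Key concept:*** *A revival of the spin autocorrelation requires nearly all single-particle phases to realign. An analytic dispersion prevents this for a stretched-exponential time. Until then, the finite ring responds like the infinite chain.*

We now take the periodic chain of Ref. [1] with unit Ising coupling,
$$\mathcal H(\theta)=-h\sum_{j=1}^L(\cos\theta\,\sigma^z_j+\sin\theta\,\sigma^x_j)-\sum_{j=1}^L\sigma^z_j\sigma^z_{j+1},$$
at $\theta=\pi/2$, for any fixed $h>0$ with $h\ne1$. Here $V=h\sum_j\sigma^z_j$, and the fermion dispersion is $\epsilon(k)=2\sqrt{1+h^2-2h\cos k}$. We treat two cases, each with its own scale $\Gamma$.

- **(a)** The ring as written, with $\Gamma=\exp(L^a)$ for any fixed $0<a<1/4$.
- **(b)** The ring with $\epsilon(k)$ replaced by $\epsilon(k)+L^{-10}\sum_{1\le n\le L/2}\xi_ne^{-n}\cos nk$, where the $\xi_n$ are independent standard Gaussians. This adds a weak translation-invariant combination of conserved charges. Here $\Gamma=e^{cL}$ for a small constant $c>0$, and all statements hold with probability tending to one.

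**Result 3.** *Let $\chi>0$ be given by Eq. (13). As $L\to\infty$,*
$$\|\mathcal A^{(\eta)}\|^2=[1+o(1)]\frac{L\chi}{2\eta}\quad\text{for }\Gamma^{-1}\le\eta\ll1,\qquad\Delta S_K=[1+o(1)]\frac{(L\chi)^2}{4K}\quad\text{for }L\ll K\le\Gamma.\tag{10}$$
*In particular, $\|\mathcal A_\theta\|^2\ge\Gamma$ for large $L$.*

The $1/\eta$ law is the one that Ref. [3] associates with a flat spectral function. For $\eta\gg(\ln L)/L$ it follows from the known solution of the infinite chain. The new content is its validity at frequencies below every power of $1/L$.

Let $c_\infty(t)$ be the autocorrelation of one $\sigma^z$ in the infinite chain. We will show that
$$\int_0^{\Gamma^2}\Big|\frac{C(t)}L-h^2c_\infty(t)\Big|\,dt\longrightarrow0.\tag{11}$$

### A. Short times

The function $c_\infty$ was found by Perk and Capel [8]. It can also be obtained from Eq. (37) of Ref. [10] at infinite temperature. Let $\mathbf K$, $\mathbf E$ and $q$ be the complete elliptic integrals and the nome for the modulus $\min(h,1/h)$. Put $\kappa=1-\mathbf E/\mathbf K>0$ and $\bar h=\max(h,1)$. Then
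$$c_\infty(t)=e^{-2\kappa\bar h^2t^2}\,\frac{\sum_nq^{n^2}\cos(2\pi n\bar ht/\mathbf K)}{\sum_nq^{n^2}},\tag{12}$$
where $n\in\mathbb Z$ for $h<1$ and $n\in\mathbb Z+\frac12$ for $h>1$. Consequently
$$\chi=h^2\int_0^\infty c_\infty\,dt=\frac{h^2}{2\bar h}\sqrt{\frac\pi{2\kappa}}\;\frac{\sum_nq^{n^2}e^{-\pi^2n^2/2\kappa\mathbf K^2}}{\sum_nq^{n^2}}>0.\tag{13}$$

Take $t\le\delta L$, with $\delta>0$ a small constant. By the Lieb–Robinson bound [11], $\sigma^z_1(t)$ changes by an exponentially small amount if the ring is cut opposite site 1. The same is true if the cut chain is then extended to infinity. On an open chain, different $\sigma_j^z$ have different Majorana degrees and are uncorrelated. Hence $C(t)/L-h^2c_\infty(t)$ is exponentially small in $L$ throughout this range.

### B. Long times

Define $a_j=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^z_j$, and define $b_j$ with $\sigma^y_j$ in place of $\sigma^z_j$. In the sectors of parity $\Pi=\prod_j\sigma^x_j=\pm1$, the Hamiltonian equals a quadratic operator $\mathcal H_\pm$. The momenta of the two sectors differ by $\pi/L$. Since $\sigma^z_j$ reverses parity,
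$$\mathrm{Tr}[\sigma^z_j(t)\sigma^z_1]=\frac12\sum_\pm\mathrm{Tr}[(1\pm\Pi)W_\pm],\qquad W_\pm=e^{i\mathcal H_\pm t}\sigma^z_je^{-i\mathcal H_\mp t}\sigma^z_1 .$$

The unitary $W_\pm$ rotates the Majorana operators by $O=R_\pm\Sigma_jR_\mp^{-1}\Sigma_1$. Here $R_\pm$ is the single-particle evolution, and $\Sigma_j$ equals $+1$ on the first $2j-1$ modes and $-1$ on the rest. Multiplying by $\Pi$ replaces $O$ by $-O$.

Apply Eq. (8) and use $|(1+z)/2|\le\exp(-|1-z|^2/8)$ for $|z|=1$. Each of the four traces, divided by $\mathcal D$, has modulus at most
$$\exp\Big(-\tfrac1{16}\big\|\Sigma_1-sR_\pm\Sigma_jR_\mp^{-1}\big\|_F^2\Big),\qquad s=\pm1 .\tag{14}$$

The matrices $R_\pm$ have eigenvectors $\psi_k(l)=L^{-1/2}e^{ikl}v(k)$ with eigenvalues $e^{i\epsilon(k)t}$. The two-component unit vector $v(k)$ is smooth because $h\ne1$. For $k'=k+\pi/L$, a geometric sum gives
$$\langle\psi_k|\Sigma_j|\psi_{k'}\rangle=e^{i\pi j/L}s_k,\qquad s_k=\frac1L\,v(k)^\dagger\Big[\mathrm{diag}(1,-1)-i\cot\frac\pi{2L}\Big]v(k').$$
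Thus $|s_k|=2/\pi+O(1/L)\ge1/2$ for large $L$.

Keep only these $L$ matrix elements in Eq. (14), and use $|1-e^{2\pi ix}|\ge4\,\mathrm{dist}(x,\mathbb Z)$. We obtain
$$\frac{|C(t)|}L\le\frac{h^2}2\sum e^{-\mathcal E/4},\qquad\mathcal E=\sum_k\mathrm{dist}\big(f(k)-\alpha,\mathbb Z\big)^2,\qquad f(k)=\frac t{2\pi}\big[\epsilon(k)-\epsilon(k+\pi/L)\big].\tag{15}$$
The first sum has $4L$ terms, labelled by $j$, the sector and $s$. Each term has a grid of $L$ equally spaced momenta and a constant $\alpha$, and neither depends on the dispersion.

The dispersion is analytic in a strip. Its first Fourier coefficient is nonzero, since $\epsilon$ is even and strictly increasing on $(0,\pi)$. For $\delta L\le t\le e^{2L^a}$, the first Fourier coefficient of $f$ is therefore bounded below in modulus, while $|f|\le e^{3L^a}$ in a fixed strip. Appendix A shows that these two facts force $\mathcal E\ge L^{1/4}$.

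The integral of $|C|/L$ over this range is then at most $2h^2L\exp(2L^a-L^{1/4}/4)$, which tends to zero. The integral of $|c_\infty|$ over the same range also tends to zero. This proves Eq. (11) in case (a).

### C. Exponentially long times

In case (b), all $|\xi_n|\le L$ with probability tending to one. The added term then has operator norm at most $L^{-8}$, so it changes the short-time integral by $O(L^{-6})$. The argument of Sec. IV B also applies to the deformed dispersion. With $a=1/5$, it covers all times up to $t_0=\exp(L^{1/5})$.

For $t_0\le t\le e^{2cL}$ we average over the unconditioned Gaussians. With $x=k+\pi/2L$, the random part of $f$ is
$$\sum_n\beta_n\xi_n\sin nx,\qquad\beta_n=\frac{t\,e^{-n}}{\pi L^{10}}\sin\frac{\pi n}{2L}.$$
For large $L$ we have $\beta_n\ge1$ whenever $n\le N=\lfloor\frac12\ln t\rfloor$.

Put $M=\lfloor N/20\rfloor$ and $b=\lfloor L/5M\rfloor$. Split $bM$ consecutive grid points $x\in[\pi/4,3\pi/4]$ into $b$ interleaved progressions of $M$ points each. The spacing within a progression is at least $4\pi/N$. On one progression, the covariance matrix of $f$ is bounded below by the matrix
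$$\sum_{n=1}^{N}\Big(1-\frac nN\Big)\sin nx\,\sin ny=\tfrac14\big[F_N(x-y)-F_N(x+y)\big],\qquad F_N(x)=\frac{\sin^2(Nx/2)}{N\sin^2(x/2)} .$$

We have $F_N(0)=N$ and $F_N(x)\le\pi^2/Nx^2$ for $|x|\le\pi$. In each row, the terms $F_N(x-y)$ with $y\ne x$ sum to at most $\pi^2N/48$, and the terms $F_N(x+y)$ sum to at most one. The covariance is therefore at least the identity.

On each progression, $f$ is thus a standard Gaussian vector plus an independent shift. A standard Gaussian reduced modulo one has density at most $2$. Hölder's inequality over the $b$ progressions gives
$$\mathbb E\,e^{-\mathcal E/4}\le\Big(2\int_{\mathbb R}e^{-bx^2/4}dx\Big)^M=\Big(\frac{16\pi}b\Big)^{M/2}.$$
Since $M\ge(\ln t)/50$ and $b\ge2/c$, the right side is at most $t^{-2}$ if $c$ is small enough.

By Eq. (15), the expected integral of $|C|/L$ from $t_0$ to $e^{2cL}$ is at most $2h^2L/t_0$. Markov's inequality proves Eq. (11) in case (b).

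### D. Norm and action

Insert Eq. (11) into Eq. (3). The weights $(1\pm\eta t)e^{-\eta t}$ have modulus at most one. Times beyond $\Gamma^2$ are negligible for $\eta\ge1/\Gamma$, because $|C|\le Lh^2$. For $\Gamma^{-1}\le\eta\ll1$ we therefore have
$$\|\mathcal A^{(\eta)}\|^2=[1+o(1)]\frac{L\chi}{2\eta},\qquad S(\mathcal A^{(\eta)})=[1+o(1)]\frac{L\chi\eta}2 .$$

Given $L\ll K\le\Gamma$, continuity provides an $\eta=[1+o(1)]L\chi/2K$ with $\|\mathcal A^{(\eta)}\|^2=K$. By Sec. II A this potential is optimal, and its action is $[1+o(1)](L\chi)^2/4K$. Finally, $S_{\min}\le S(\mathcal A^{(1/\Gamma)})=O(L/\Gamma)$, which is smaller by at least a factor of order $L$. This completes the proof of Result 3.

## V. Summary and outlook

We have proved that the adiabatic gauge potential is exponentially large for a cut mixed-field Ising chain and for the XY chain. For the transverse-field Ising ring it exceeds every power of $L$ at every noncritical field, including the paramagnetic phase, where there is no tunnelling doublet. In each case the excess action of any ansatz falls no faster than the inverse of its squared norm, over a superpolynomial range of norms. For the ring, Eq. (10) gives the exact coefficient.

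Two problems remain open. For the undeformed ring, Appendix A reaches only $\exp(L^a)$ with $a<1/4$, while the numerics of Ref. [3] for the open chain suggest growth like $2^L$. At a generic point of a connected chaotic chain, neither a square nor a determinant formula is available, and the estimate of Ref. [1] still depends on ETH.

## Appendix A: Samples of an analytic function modulo one

Fix $0<a<1/4$ and $\rho,c_1>0$. Let $f$ be $2\pi$-periodic, real on the real axis, and analytic with $|f|\le e^{3L^a}$ for $|\mathrm{Im}\,x|\le\rho$. Suppose its first Fourier coefficient obeys $|\hat f_1|\ge c_1$. We show that, for large $L$, any real $\alpha$ and any grid $x_l=x_0+2\pi l/L$,
$$\mathcal E=\sum_{l=1}^L\mathrm{dist}\big(f(x_l)-\alpha,\mathbb Z\big)^2\ge L^{1/4}.$$
The idea is to find an integer combination of shifts of $f$ whose amplitude is of order one but less than $1/2$. Such a function cannot stay close to the integers.

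**An integer filter.** This step is the classical pigeonhole construction of polynomials with small coefficients and a zero of high order (see Ref. [12]). Put $d=\lceil6L^a\rceil$ and $N=\lceil2d^2\ln L\rceil$.

By Hoeffding's inequality and a union bound, all but a fraction $4/L$ of the sign vectors $s\in\{\pm1\}^N$ satisfy $|\sum_js_jz^j|^2\le8N\ln L$ at every $L$th root of unity $z$. The list of moments $\sum_js_jj^p$, with $0\le p<d$, takes at most $\prod_{p=1}^d3N^p\le L^{d^2}<2^{N-1}$ values. Two of these sign vectors therefore have the same moments.

Half their difference defines a nonzero polynomial $m(z)=\sum_{j=1}^Nm_jz^j$, with $m_j\in\{0,\pm1\}$, such that
$$\sum_jm_jj^p=0\quad(0\le p<d),\qquad|m(z)|^2\le8N\ln L\quad(z^L=1).\tag{A1}$$

**Tuning the step.** Define
$$G(x,y)=\sum_jm_jf(x+jy),\qquad G_{\max}(r)=\max_{x\in\mathbb R,\;-r\le y\le r}|G(x,y)| .$$
For real $x$, the function $G(x,\cdot)$ is analytic and bounded by $Ne^{d/2}$ for $|\mathrm{Im}\,y|\le\rho/N$. By Eq. (A1) it vanishes to order $d$ at $y=0$. With $r_0=\rho/8N$, the Schwarz lemma gives $G_{\max}(r_0)\le Ne^{d/2}8^{-d}=o(1)$.

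The first Fourier coefficient of $G$ in $x$ is $\hat f_1m(e^{iy})$. The mean of $|m(e^{iy})|^2$ over $y$ is at least one, so $G_{\max}(\pi)\ge c_1$. Put $\gamma=\min(c_1,1/4)$. By continuity, $G_{\max}(r)=\gamma$ for some $r>r_0$. Let this maximum be attained at $(x_*,y_*)$.

**Moving the step onto the grid.** Choose an interval $Y\subset[-r,r]$ of length $r_0$ containing $y_*$. On $Y$, Cauchy's estimate shows that $G(x_*,\cdot)$ differs by $O(Ne^{d/2}16^{-d})$ from its Taylor polynomial of degree $d$ about the midpoint. Markov's inequality for polynomials bounds the derivative of this polynomial by $O(d^2N)$.

The interval $Y$ contains a multiple $y_1=2\pi b/L$ of the grid spacing within $2\pi/L$ of $y_*$. Since $4a<1$, we have $d^2N/L\to0$. Hence
$$|G(x_*,y_1)|\ge\gamma-o(1),\qquad|G(x,y_1)|\le\gamma\quad\text{for all real }x.$$

**Counting grid points.** The function $G(\cdot,y_1)$ is within $O(Ne^{-d/2})$ of its Fourier polynomial of degree $\lceil d/\rho\rceil$. By Bernstein's inequality, $\gamma/2\le|G(x,y_1)|\le1/4$ on an interval of length at least $c_2/d$ around $x_*$. Here and below, $c_i$ are positive constants independent of $L$. It follows that
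$$\sum_l\mathrm{dist}\big(G(x_l,y_1),\mathbb Z\big)^2\ge c_3L/d .$$

Now write $f(x_l)=\alpha+n_l+e_l$, with $n_l\in\mathbb Z$ and $\sum_le_l^2=\mathcal E$. Since $\sum_jm_j=0$, we have $G(x_l,y_1)\equiv\sum_jm_je_{l+jb}$ modulo one, with indices taken modulo $L$. Parseval's identity and Eq. (A1) bound the last displayed sum by $8N\mathcal E\ln L$. Therefore
$$\mathcal E\ge\frac{c_3L}{8dN\ln L}\ge c_4\frac{L^{1-3a}}{\ln^2L}\ge L^{1/4}.$$

## Appendix B: Non-degenerate gaps for almost all couplings

Genericity arguments of this type are known [13]. We include one for the family of Sec. III A. It suffices to show that the sums $E_a+E_b$ are distinct for distinct unordered pairs, with repetition allowed. The product of their squared differences is symmetric in the eigenvalues, so it is a polynomial in the couplings. One example therefore proves the property almost everywhere.

We build the example by induction on $\ell$, requiring in addition that the end magnetizations $z_a=\langle a|\sigma^z_\ell|a\rangle$ be distinct. A single spin in a tilted field has both properties.

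Attach a new spin in the field $(g,h)=B(\sin\phi,\cos\phi)$, with $0<\phi<\pi/2$ and $B$ larger than the width of the old spectrum. For a small new bond $J$ and $s=\pm1$, the energies and the new end magnetizations are
$$E_{a,s}=E_a-sB-Jsz_a\cos\phi+O(J^2),$$
$$z_{a,s}=-\partial_hE_{a,s}=s\cos\phi+\frac{Jsz_a\sin^2\phi}B+O(J^2).$$

At $J=0$, the only coincidences between pair sums are $E_{a,+}+E_{b,-}=E_{a,-}+E_{b,+}$ with $a\ne b$. They are split at first order by $2J(z_a-z_b)\cos\phi\ne0$. The $z_{a,s}$ are also distinct for small $J\ne0$. This completes the induction.
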